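\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Global existence for Kolmogorov's two-equation model\\ of turbulence with laminar regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

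\begin{abstract}
In Kolmogorov's two-equation model all diffusivities are proportional to the turbulent energy $k$, so the mean flow obeys the Euler equations wherever $k=0$. We prove the global existence of weak solutions in two and three dimensions for large initial data in which $k$ may vanish on a set of positive measure. The laminar fluid is required to start from a free-stream state, and the extreme values of the initial turbulence frequency may differ by any factor below $e^{2\pi}$. The proof rests on a weighted estimate for the fluid impulse, in which the production of turbulent energy absorbs vortex stretching.
\end{abstract}

\section{Introduction}\label{intro}

The turbulence in a wake, in a jet, or after a sudden burst fills only a part of the fluid. How this part spreads into its laminar surroundings is one of the basic things a turbulence model should describe. Observations going back to Corrsin and Kistler \cite{CK} indicate that:
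\begin{itemize}
\item[(i)] turbulent and laminar fluid coexist, separated by a thin interface;
\item[(ii)] eddy mixing acts on the turbulent side only;
\item[(iii)] the outer fluid is set in motion by the pressure, but stays irrotational;
\item[(iv)] the turbulent region gains volume by entraining outer fluid.
\end{itemize}
In 1942 Kolmogorov \cite{Kol,Spa} proposed a closed system for the mean velocity $u$, the turbulent energy $k$ and the turbulence frequency $\omega$. It is the ancestor of the $k$-$\omega$ and $k$-$\varepsilon$ models used in engineering. Its eddy viscosity is $k/\omega$, and it contains no molecular viscosity. Thus (ii) is built in, and (i) corresponds to solutions for which $\{k=0\}$ has positive measure. On this set all three equations lose their diffusion at once, and the momentum equation becomes the Euler equation.

\medskip\noindent
The existing global theory excludes this situation. Mielke and Naumann \cite{MN} constructed weak solutions on the three-dimensional torus for $\inf k_0>0$. Bul\'{\i}\v{c}ek and M\'alek \cite{BM} treated bounded domains under the condition $\ln k_0\in L^1$. Either condition yields $\nabla u\in L^2$, which is the source of compactness for the velocity. The problem of removing the positivity assumption, so that the invasion of a laminar region can be studied, is raised in \cite{MN}. For vanishing $k_0$, Cuvillier, Fanelli and Salguero \cite{CFS} proved local well-posedness for smooth data. Fanelli and Granero-Belinch\'on \cite{FG} showed that smooth solutions of a one-dimensional reduction can break down in finite time. Mielke \cite{Mie} studied fronts and weak solutions for a scalar analogue without convection and pressure. We know of no global existence result for the full system with a laminar region.

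\medskip\noindent
A related degeneracy was overcome by Zhigun, Surulescu and Uatay \cite{ZSU} in a haptotaxis model of cancer invasion, where the diffusivity of one unknown vanishes together with another. Their idea is to estimate an auxiliary function that involves both unknowns. This gives compactness, and a meaning to the flux, away from the degenerate set. On that set a separate argument, based on the reduced equation which holds there, identifies the remaining quadratic term.

We carry this idea over to Kolmogorov's system, where two quadratic terms survive on $\{k=0\}$: the sink $\omega^2$ and the convective flux $u\otimes u$. For the first one we follow \cite{ZSU} closely. The second is harder, because the pressure is nonlocal and the Euler equations provide no compactness. Here our auxiliary function is $k^{-\gamma/2}m$, where $\gamma>0$ is small and $m$ is an impulse variable in the sense of Kuz'min and Oseledets \cite{Kuz,Ose}. The bound for this function, \textit{Lemma~\ref{key}}, is the main new ingredient. It leads to global weak solutions which have weak forms of the properties (iii) and (iv). No smallness of $u_0$ or $k_0$ is needed. We do need $\sup\omega_0/\inf\omega_0<e^{2\pi}\approx535$, and we have not been able to remove this restriction.

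\medskip\noindent
The model is recalled in \textit{Section~\ref{model}}, and notation is fixed in \textit{Section~\ref{not}}. \textit{Section~\ref{problem}} contains the main result. Its proof occupies \textit{Sections~\ref{approx}, \ref{apriori}} and \textit{\ref{existence}}, which deal with nondegenerate approximations, uniform estimates and the limit. \textit{Section~\ref{discuss}} discusses what remains open. A chain rule is recorded in the \textit{Appendix}.

\section{The model}\label{model}

Let $\Omega=\R^d/\mathbb Z^d$ with $d\in\{2,3\}$. With the eddy viscosity $\mu:=k/\omega$, the system reads
\begin{subequations}\label{kol}
\begin{align}
&\partial_tu+\dv(u\otimes u)+\nabla p=\nu_0\dv(\mu Du),\qquad \dv u=0,\label{ku}\\
&\partial_t\omega+u\cdot\nabla\omega=\nu_1\dv(\mu\nabla\omega)-\alpha_1\omega^2,\label{kw}\\
&\partial_tk+u\cdot\nabla k=\nu_2\dv(\mu\nabla k)+\nu_0\mu|Du|^2-\alpha_2k\omega\label{kk}
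\end{align}
\end{subequations}
in $(0,\infty)\times\Omega$, with initial values $(u_0,\omega_0,k_0)$. Here $Du$ is the symmetric gradient, and $\nu_0,\nu_1,\nu_2,\alpha_1,\alpha_2$ are arbitrary positive constants. The term $\nu_0\mu|Du|^2$ turns the energy lost by the mean flow into turbulent energy. The spatially constant solutions of \eqref{kw} are
\[
\Theta_c(t):=\frac{c}{1+\alpha_1ct},\qquad c>0 .
\]

The following formal observation motivates our approach. Adding a suitable gradient to $u$ produces a field $m$, the impulse, which satisfies
\[
\partial_tm+u\cdot\nabla m+(\nabla u)^Tm=\nu_0\dv(\mu Du)+\nabla\pi .
\]
The gauge $\pi$ can be chosen freely, see \cite{RS}. If it vanishes where $k=0$, then no impulse is created in the laminar region. The price for removing the pressure is the stretching term $(\nabla u)^Tm$, which amplifies $|m|$ at a rate of at most $|Du|$. By \eqref{kk}, the same strain amplifies $k$ at the rate $\nu_0|Du|^2/\omega$. Hence, diffusion aside, $k^{-\gamma}|m|^2$ grows at a bounded rate for each $\gamma>0$. The work lies in showing that the diffusion terms respect this structure.

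\section{Basic notation and functional spaces}\label{not}

For a vector field $w$ we put $(\nabla w)_{ij}=\partial_jw_i$, and $Dw$ and $Aw$ denote the symmetric and antisymmetric parts of $\nabla w$. The divergence of a matrix is taken row by row, and $v\odot w$ is the symmetric part of $v\otimes w$. The $L^2$-orthogonal projection onto solenoidal fields is $\PP$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $Q_T=(0,T)\times\Omega$, $L^rX=L^r(0,T;X(\Omega))$, and
\[
\cV:=L^\infty L^2\cap L^2H^1 .
\]
Unless stated otherwise, $\int$ and $\iint$ are integrals over $\Omega$ and $Q_T$.

We use the Aubin--Lions lemma in the form \cite[Corollary 4]{Sim}: if $X\subset B\subset Y$ are Banach spaces, the first embedding is compact and $1\le r<\infty$, then a bounded subset of $L^r(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Y)$ is precompact in $L^r(0,T;B)$. We always take $Y=H^{-3}$, which contains all $L^1$ functions and their first derivatives.

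\section{Problem setting and main result}\label{problem}

\begin{Assumption}[Initial data]\label{ini}~
\begin{enumerate}
\item $u_0\in L^2(\Omega)$, $\dv u_0=0$, and $0\le k_0\in L^1(\Omega)$.
\item $0<\omega_*\le\omega_0\le\omega^*$ for constants with $\omega^*/\omega_*<e^{2\pi}$.
\item $\omega_0=\omega_\infty$ a.e.\ in $\{k_0=0\}$ for some constant $\omega_\infty\in[\omega_*,\omega^*]$.
\item There are $\gamma_0>0$ and a field $m_0\in L^2(\Omega)$ such that
\[
m_0=0\ \text{ a.e.\ in }\{k_0=0\},\qquad \int_{\{k_0>0\}}k_0^{-\gamma_0}|m_0|^2<\infty,
\]
and $z_0:=\curl(u_0-m_0)$ vanishes if $d=3$ and belongs to $L^\infty(\Omega)$ if $d=2$.
\end{enumerate}
\end{Assumption}

\begin{Remark}[Admissible flows]
Conditions 3 and 4 are what we mean by a free-stream state. For $d=2$, condition 4 holds with $m_0=0$ for every $u_0$ of bounded vorticity and every $k_0$. For $d=3$ and any $k_0$, it holds for $u_0=\PP\bigl(\min\{k_0,1\}^{\gamma_0/2}X_0\bigr)$ with arbitrary $X_0\in L^2(\Omega)$.

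It also covers a turbulent spot in an irrotational fluid. Let $d=3$, let $\curl u_0$ be supported in a ball $\overline B_r$, and let $k_0$ have a positive lower bound in a concentric ball $B_{r'}$ with $r<r'<\frac12$. In the shell between the balls, $u_0=\nabla\phi$. Take a cut-off function $\rho$ equal to $0$ near $\overline B_r$ and to $1$ near $\partial B_{r'}$. Then $m_0=u_0-\nabla(\rho\phi)$ in $B_{r'}$, extended by zero, has the required properties.
\end{Remark}

As in \cite{ZSU}, the degenerate fluxes are defined through products of the unknowns. We put
\[
\ell:=\frac{k}{1+k}.
\]

\begin{Definition}[Weak solution]\label{weak}
A triple $(u,\omega,k)$ is a global weak solution of \eqref{kol} if there is a finite measure $\sigma\ge0$ on $[0,\infty)\times\Omega$ such that the following holds for all $T>0$.
\begin{enumerate}
\item $u\in L^\infty L^2$ is solenoidal, $\omega>0$ with $\omega,\omega^{-1}\in L^\infty(Q_T)$, and $0\le k\in L^\infty L^1\cap L^2(Q_T)\cap L^1W^{1,1}$.
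\item $\ell,\ \ell\omega\in L^2H^1$ and $D(\ell u)\in L^1(Q_T)$. On $\{k>0\}$ we set
\begin{equation}\label{defgrad}
Du:=\ell^{-1}\bigl(D(\ell u)-u\odot\nabla\ell\bigr),\qquad
\nabla\omega:=\ell^{-1}\bigl(\nabla(\ell\omega)-\omega\nabla\ell\bigr),
\end{equation}
and on $\{k=0\}$ all products with $\mu$ are zero. The functions $\mu|Du|^2$, $\mu|\nabla\omega|^2$ and $\mu\nabla k$ belong to $L^1(Q_T)$.
\item For all functions $\varphi$ and solenoidal fields $w$ in $C_c^\infty([0,T)\times\Omega)$,
\begin{align*}
&\iint u\cdot\partial_tw+(u\otimes u-\nu_0\mu Du):\nabla w=-\int u_0\cdot w(0),\\
&\iint \omega\,\partial_t\varphi+(\omega u-\nu_1\mu\nabla\omega)\cdot\nabla\varphi-\alpha_1\omega^2\varphi=-\int\omega_0\varphi(0),\\
&\iint k\,\partial_t\varphi+(ku-\nu_2\mu\nabla k)\cdot\nabla\varphi+(\nu_0\mu|Du|^2-\alpha_2k\omega)\varphi=-\int k_0\varphi(0)-\int_{[0,T)\times\Omega}\varphi\,d\sigma .
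\end{align*}
\item For a.e.\ $t>0$,
\begin{equation}\label{energy}
\tfrac12\|u(t)\|_2^2+\nu_0\int_0^t\!\!\int\mu|Du|^2+\sigma([0,t]\times\Omega)=\tfrac12\|u_0\|_2^2 .
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}[Defect measure]
A measure $\sigma$ is already present in the nondegenerate theory \cite{MN}. By \eqref{energy}, it vanishes exactly when $u$ satisfies the energy equality, in particular for smooth solutions. It does not charge $\{t=0\}$, since $u(t)\rightharpoonup u_0$ as $t\to0$. Conditions 3 and 4 together give the total energy balance without any defect:
\[
\int\Bigl(\tfrac12|u|^2+k\Bigr)(t)+\alpha_2\int_0^t\!\!\int k\omega=\int\Bigl(\tfrac12|u_0|^2+k_0\Bigr)\quad\text{for a.e.\ }t>0.
\]
\end{Remark}

\begin{Theorem}[Global existence]\label{main}
Let $d\in\{2,3\}$, let $\nu_0,\nu_1,\nu_2,\alpha_1,\alpha_2>0$, and let Assumptions~\ref{ini} hold. Then \eqref{kol} has a global weak solution. For some $\gamma>0$ and all $T>0$ it has the following properties.
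\begin{itemize}
\item[(a)] $u\in L^2H^s$ for all $s<\gamma$.
\item[(b)] $\omega=\Theta_{\omega_\infty}(t)$ a.e.\ in $\{k=0\}$.
\item[(c)] There is $X\in L^\infty L^2$ such that $m:=k^{\gamma/2}X$ satisfies $\curl(u-m)=0$ if $d=3$, and $|\curl(u-m)|\le\|z_0\|_\infty$ if $d=2$. In particular, for $d=3$ the flow is irrotational in every open set in which $k=0$.
\item[(d)] Outside a null set of times, the volume of $\{k(t)>0\}$ is nondecreasing and not smaller than that of $\{k_0>0\}$.
\end{itemize}
\end{Theorem}

\begin{Remark}[Notation]
Constants $C$ may depend on the data, on the parameters, on $\gamma$ and on $T$, but not on the approximation parameter $\eps$. Constants $C_\eps$ may also depend on $\eps$.
\end{Remark}

\section{Approximating problems}\label{approx}

Mollifying the convective term would destroy the equation for the impulse. We therefore multiply it by a scalar function of time, as in the globally modified Navier--Stokes equations \cite{CRK}. We also keep $k$ bounded, and return most of the energy thereby removed through a mollified source.

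Let $0<\eps\le\frac12$, and let $\eta_\eps\ge0$ be a standard even spatial mollifier of radius $\eps^{1/d}$, so that $\|\eta_\eps\|_\infty\le C/\eps$. On $(0,1/\eps)\times\Omega$ we consider
\begin{subequations}\label{app}
\begin{align}
&\partial_tu+b\cdot\nabla u+\nabla p=\nu_0\dv(\mu Du),\qquad\dv u=0,\label{au}\\
&\partial_t\omega+b\cdot\nabla\omega=\nu_1\dv(\mu\nabla\omega)-\alpha_1\omega^2,\label{aw}\\
&\partial_tk+b\cdot\nabla k=\nu_2\dv(\mu\nabla k)+S-\alpha_2k\omega,\label{ak}
\end{align}
\end{subequations}
where $\mu=k/\omega$ and
\begin{equation}\label{defb}
b:=\frac{u}{1+\eps\|u(t)\|_{H^1}},\quad P:=\nu_0\mu|Du|^2,\quad R:=\eta_\eps*(\eps^2kP),\quad S:=(P+R)(1-\eps^2k).
\end{equation}
The initial values are $u_0$, $\omega_0$ and $k_{0\eps}:=\eps+\min\{k_0,1/\eps\}\le\eps^{-2}$. Until \textit{Section~\ref{existence}} the solutions carry no index $\eps$. In the present section $T=1/\eps$.

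\begin{Lemma}\label{exapp}
Problem \eqref{app} has a weak solution with $u,\omega,k\in\cV$ and
\begin{gather}
\Theta_{\omega_*}(t)\le\omega\le\Theta_{\omega^*}(t),\qquad \eps e^{-\alpha_2\omega^*t}\le k\le\eps^{-2},\label{box}\\
\tfrac12\|u(t)\|_2^2+\int_0^t\!\!\int P=\tfrac12\|u_0\|_2^2 .\label{en}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the set of solenoidal $b$ with $\|b(t)\|_{H^1}\le1/\eps$ a.e. In the weak topology of $L^2H^1$ it is compact, convex and metrizable. Let $b\in\mathcal B$, let $(\hat\omega,\hat k)$ satisfy \eqref{box}, and put $\hat\mu=\hat k/\hat\omega$. We solve the three equations one after another, with this $b$ and with $\hat\mu$ in place of $\mu$.

Equation \eqref{au} is now linear and coercive, since $\|\nabla u\|_2^2=2\|Du\|_2^2$ for solenoidal $u$. As $b\in L^\infty L^6$, it has a unique solution in $\cV$, which satisfies \eqref{en} with $P=\nu_0\hat\mu|Du|^2$. Equation \eqref{aw}, with the monotone term $\omega|\omega|$ in place of $\omega^2$, has a unique solution in $\cV$. It obeys \eqref{box} by comparison.

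In \eqref{ak} we take $S=F(1-\eps^2k)$ with $F:=P+\eta_\eps*(\eps^2\hat kP)$. Then $F\ge0$ and $\iint F\le\|u_0\|_2^2$. If $F$ is replaced by $\min\{F,j\}$, this linear equation has a solution which obeys \eqref{box} by comparison. Testing with $k$ bounds it in $\cV$ independently of $j$. The Aubin--Lions lemma allows us to let $j\to\infty$. Bounded solutions in $\cV$ are unique, by \textit{Lemma~\ref{chain}} applied to the square of a difference.

The pairs $(\omega,k)$ so obtained are bounded in $\cV$, and their time derivatives are bounded in $L^1H^{-3}$. Their closed convex hull $\mathcal C$ is therefore compact in $L^2(Q_T)$, and its elements satisfy \eqref{box}. Consider the map of $\mathcal B\times\mathcal C$ into itself given by
\[
(b,\hat\omega,\hat k)\mapsto\Bigl(\frac{u}{1+\eps\|u\|_{H^1}},\,\omega,\,k\Bigr).
\]
Let the arguments converge along a sequence indexed by $i$. Compactness and uniqueness show that $u_i\to u$ in $L^2(Q_T)$, and that $u_i(T)\rightharpoonup u(T)$ and $\hat\mu_i^{1/2}Du_i\rightharpoonup\hat\mu^{1/2}Du$ weakly in $L^2$. Since \eqref{en} holds at $t=T$ for $u_i$ and for $u$, the last two convergences are strong. Hence $u_i\to u$ in $L^2H^1$ and $F_i\to F$ in $L^1(Q_T)$. Compactness and uniqueness then give $(\omega_i,k_i)\to(\omega,k)$. So the map is continuous, and the Schauder--Tychonoff theorem provides a fixed point.
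\end{proof}

\subsection*{The impulse of an approximate solution}

For a vector field $w$ let
\begin{equation}\label{lie}
\cL w:=b\cdot\nabla w+(\nabla b)^Tw=2(Aw)b+\nabla(b\cdot w).
\end{equation}

\begin{Lemma}\label{imp}
There are a field $m\in\cV$ and a solenoidal field $a$ such that $m(0)=m_0$ and
\begin{gather}
\partial_tm+\cL m=\nu_0\dv(\mu Du)+\nabla(\mu\dv m),\label{meq}\\
u=\PP m+a,\qquad |\curl a|\le\|z_0\|_\infty,\qquad \|\nabla a(t)\|_2\le\|z_0\|_\infty .\label{dec}
\end{gather}
Moreover,
\begin{equation}\label{finite}
\iint|m|^2\bigl(|\nabla k|^2+|\nabla\omega|^2+S+|\nabla b|\bigr)<\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_0=\PP(u_0-m_0)$. If $d=3$, this is a constant vector, and we put $a=a_0$. If $d=2$, let $z$ be a weak solution of $\partial_tz+\dv(zb)=0$, $z(0)=z_0$, with $|z|\le\|z_0\|_\infty$; one is obtained by mollifying $b$. With $b^\perp=(-b_2,b_1)$ we put
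\[
a(t)=a_0-\int_0^t\PP(zb^\perp).
\]
Then $\curl a=z$, $\|\nabla a\|_2=\|z\|_2$ and $2(Aa)b=zb^\perp$. In both dimensions, \eqref{lie} gives $\PP(\partial_ta+\cL a)=0$.

By \eqref{defb}, $(\nabla b)^Tu$ is a gradient. Hence $v:=u-a$ satisfies
\begin{equation}\label{veq}
\PP\bigl(\partial_tv+\cL v-\nu_0\dv(\mu Du)\bigr)=0,\qquad v(0)=\PP m_0 .
\end{equation}
We look for a gradient field $G\in\cV$ with $G(0)=m_0-\PP m_0$ and
\begin{equation}\label{Geq}
\frac{d}{dt}\int G\cdot w+\int\mu\dv G\dv w+\int\cL G\cdot w=-\int\cL v\cdot w-\nu_0\int\mu Du:\nabla w
\end{equation}
for all gradient fields $w\in H^1$. For such fields $\|\dv w\|_2=\|\nabla w\|_2$. Moreover, $\|\cL w\|_{3/2}\le C_\eps\|w\|_{H^1}$ for every field $w$. Therefore
\[
\Bigl|\int\cL G\cdot G\Bigr|\le C_\eps\|G\|_{H^1}\|G\|_3\le C_\eps\|G\|_{H^1}^{3/2}\|G\|_2^{1/2},
\]
and the bilinear form in \eqref{Geq} is bounded and satisfies a G{\aa}rding inequality. The right-hand side belongs to $L^2H^{-1}$. Lions' theorem on linear parabolic problems \cite[Theorem 10.9]{Bre} yields $G$.

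Put $m=v+G$. Tested with gradient fields, \eqref{meq} is \eqref{Geq}. Tested with solenoidal fields, it is \eqref{veq}, because $\cL G=\nabla(b\cdot G)$. This proves \eqref{meq} and \eqref{dec}.

To prove \eqref{finite}, let
\[
\psi_j(y)=\frac{|y|^2}{1+|y|^2/j},\qquad H(k,\omega)=(1+\eps^{-2}-k)^2+\omega^2 .
\]
We have $|\psi_j'|^2\le4\psi_j\le4|y|^2$ and $|\psi_j''|\le C$. Also $\partial_kH\le-2$, and the Hessian of $H$ is $2I$. We apply \textit{Lemma~\ref{chain}} to $H(k,\omega)\psi_j(m)$ and integrate. The transport terms drop out, and by \eqref{box} we are left with
\begin{align*}
\iint\psi_j(m)\bigl(|\nabla k|^2+|\nabla\omega|^2+S\bigr)
&\le C_\eps\iint\psi_j(m)^{1/2}\bigl(|\nabla m|+|Du|\bigr)\bigl(|\nabla k|+|\nabla\omega|\bigr)\\
&\quad+C_\eps\Bigl(\|m_0\|_2^2+\iint|\nabla m|^2+|Du|^2+|m|^2(1+|\nabla b|)\Bigr).
\end{align*}
The last integral is finite, since $\nabla b\in L^\infty L^2$ and $m\in L^2L^4$. Young's inequality and monotone convergence as $j\to\infty$ complete the proof.
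\end{proof}

\section{A priori estimates}\label{apriori}

We now fix $T>0$ and take $\eps\le\min\{\frac12,\frac1T\}$. Throughout,
\begin{equation}\label{gam}
0<\gamma\le\min\Bigl\{\gamma_0,\ \frac14,\ \frac1{\nu_2},\ \frac{2\nu_1\nu_2}{(\nu_1+\nu_2)^2}\Bigr\}.
\end{equation}
The value of $\gamma$ will be chosen in \textit{Lemma~\ref{key}}. By \eqref{box}, $C^{-1}k\le\mu\le Ck$. All differential identities below are instances of \textit{Lemma~\ref{chain}} and hold after integration in time.

From \eqref{defb} we have $\int S=\int P-\eps^2\int kR$. Integrating \eqref{ak}, testing \eqref{aw} with $\omega$ and using \eqref{en}, we find
\begin{equation}\label{basic}
\|u\|_{L^\infty L^2}+\|k\|_{L^\infty L^1}+\iint\bigl(P+S+k|\nabla\omega|^2\bigr)\le C .
\end{equation}
For $0<\vartheta<1$,
\begin{equation}\label{concave}
\frac{d}{dt}\int k^\vartheta=\vartheta\int\Bigl((1-\vartheta)\nu_2\mu k^{\vartheta-2}|\nabla k|^2+k^{\vartheta-1}S-\alpha_2\omega k^\vartheta\Bigr).
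\end{equation}
We take $\vartheta=1-\gamma$. On $\{k\le1\}$ we have $S\ge P/2$, while on $\{k>1\}$ we have $k^{1-\gamma}|Du|^2\le CP$. Hence
\begin{equation}\label{grad}
\iint\bigl(k^{-\gamma}|\nabla k|^2+k^{1-\gamma}|Du|^2\bigr)\le C .
\end{equation}
So $k^{1-\gamma/2}$ is bounded in $L^2H^1$, and the H\"older and Sobolev inequalities give
\begin{equation}\label{khigh}
\iint k^{8/3-\gamma}\le\int_0^T\|k^{1-\gamma/2}\|_6^2\,\|k\|_1^{2/3}\,dt\le C .
\end{equation}
Note that $\frac83-\gamma>2+\gamma$. It follows that $\nabla k$ and $\mu\nabla k$ are bounded in $L^1(Q_T)$.

Next we show that the modifications in \eqref{defb} disappear as $\eps\to0$. By \eqref{en} and the lower bound for $k$ in \eqref{box}, $\eps\|u\|_{L^2H^1}^2\le C$. Therefore
\begin{equation}\label{bu}
\|b-u\|_{L^2(Q_T)}\le\eps\|u\|_{L^2H^1}\|u\|_{L^\infty L^2}\le C\eps^{1/2}.
\end{equation}
Furthermore, $S-P=(R-\eps^2kP)-\eps^2kR$. The first term tends to zero in distributions, because $\eps^2kP\le P$ is bounded in $L^1$. For the second, $\iint\eps^2kR\le\eps^2\|k\|_{L^\infty L^1}\|\eta_\eps\|_\infty\iint P\le C\eps$. Thus
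\begin{equation}\label{SP}
\iint(S-P)\varphi\to0\quad\text{as }\eps\to0,\ \text{ for all }\varphi\in C^\infty([0,T]\times\Omega).
\end{equation}

\subsection*{Estimates for the frequency}

The gradient of $\omega$ is controlled only with the weight $k$. Following \cite{ZSU}, we pass to a product, namely $\ell\omega$ with $\ell=k/(1+k)$. Since $\ell^2\le k$ and $|\nabla\ell|^2\le k^{-\gamma}|\nabla k|^2$, both $\ell$ and $\ell\omega$ are bounded in $L^2H^1$. Moreover,
\begin{align*}
\partial_t(\ell\omega)={}&\dv\bigl(\nu_1\mu\ell\nabla\omega+\nu_2\mu\omega\nabla\ell-\ell\omega b\bigr)-(\nu_1+\nu_2)\mu\nabla\ell\cdot\nabla\omega\\
&+\frac{2\nu_2k|\nabla k|^2}{(1+k)^3}+\frac{\omega(S-\alpha_2k\omega)}{(1+k)^2}-\alpha_1\ell\omega^2 .
\end{align*}
By \eqref{basic} and \eqref{grad}, the flux and all other terms on the right are bounded in $L^1(Q_T)$. Hence
\begin{equation}\label{prod}
\|\ell\|_{L^2H^1}+\|\ell\omega\|_{L^2H^1}+\|\partial_t(\ell\omega)\|_{L^1H^{-3}}\le C .
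\end{equation}

Where $k$ is small, we compare $\omega$ with the solution of the reduced equation $\omega'=-\alpha_1\omega^2$.

\begin{Lemma}\label{free}
For $\delta>0$ let $Z_\delta(k)=(1+k/\delta)^{-\gamma}$. Then, with $C$ independent of $\delta$,
\[
\iint|\omega-\Theta_{\omega_\infty}|^2Z_\delta(k)\le C\int|\omega_0-\omega_\infty|^2Z_\delta(\min\{k_0,1\}).
\]
\end{Lemma}

\begin{proof}
The function $y=\omega-\Theta_{\omega_\infty}$ solves \eqref{aw} with the sink $-\alpha_1(\omega+\Theta_{\omega_\infty})y$. Put $\xi_\delta=\nabla k/(k+\delta)$. Since $Z_\delta'S\le0$ and $-kZ_\delta'\le\gamma Z_\delta$, we have
\[
\frac d{dt}\int y^2Z_\delta+\int\mu Z_\delta\Bigl(2\nu_1|\nabla y|^2-2\gamma(\nu_1+\nu_2)y\nabla y\cdot\xi_\delta+\nu_2\gamma(\gamma+1)y^2|\xi_\delta|^2\Bigr)\le\gamma\alpha_2\omega^*\int y^2Z_\delta .
\]
The quadratic form is nonnegative by \eqref{gam}. Gronwall's lemma and $k_{0\eps}\ge\min\{k_0,1\}$ give the claim.
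\end{proof}

\subsection*{Estimates for the impulse}

\begin{Lemma}\label{key}
If $\gamma$ satisfies \eqref{gam} and is small enough, depending only on $\nu_1$, $\nu_2$ and $\omega^*/\omega_*$, then
\begin{equation}\label{keyest}
\operatorname*{ess\,sup}_{t\in(0,T)}\int k^{-\gamma}|m|^2+\iint k^{1-\gamma}\bigl(|\nabla m|^2+|m|^2|\nabla\ln k|^2\bigr)\le C .
\end{equation}
\end{Lemma}

\begin{proof}
\textit{Step 1: the weight.} Let $L=\frac12\ln(\omega^*/\omega_*)$. By assumption $L<\pi$, so we can fix $\kappa>1$ with $\kappa L<\pi$. The function
\[
g(s):=\frac2\kappa\ln\cos\frac{\kappa s}2
\]
is smooth on $[-L,L]$ and satisfies $g''=-\frac\kappa2(1+g'^2)$. Equivalently,
\begin{equation}\label{ric}
g'-g''=\tfrac12(1+g')^2+\tfrac{\kappa-1}2(1+g'^2).
\end{equation}
Let $\bar\omega=(\Theta_{\omega_*}\Theta_{\omega^*})^{1/2}$. Since $\Theta_{\omega^*}/\Theta_{\omega_*}\le\omega^*/\omega_*$, \eqref{box} shows that $s:=\ln(\omega/\bar\omega)$ takes values in $[-L,L]$. From now on $g$ and its derivatives are evaluated at $s$. We define
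\[
\Gamma:=\frac{\ln k}{\nu_2}+\frac{g}{\nu_1},\qquad\beta:=\nu_2\gamma\le1,\qquad W:=e^{-\beta\Gamma},
\]
so that $C^{-1}k^{-\gamma}\le W\le Ck^{-\gamma}$. Further, let
\[
\xi:=\nabla\ln k,\qquad\chi:=\nabla\ln\omega,\qquad n:=\nabla\ln\mu=\xi-\chi,\qquad Y^2:=|\xi|^2+|\chi|^2 .
\]
Equations \eqref{aw} and \eqref{ak} give
\begin{equation}\label{Gameq}
\partial_t\Gamma+b\cdot\nabla\Gamma=\dv(\mu h)+\mu q+\frac{S}{\nu_2k}+r,
\end{equation}
where
\[
h:=\xi+g'\chi,\qquad q:=|\xi|^2+(g'-g'')|\chi|^2,\qquad |r|\le C .
\]
In this proof, $c_0>0$ and $M$ denote constants which depend only on $\nu_1,\nu_2,\kappa,L$, and hence not on $\gamma$ or $T$. The value of $M$ may change from line to line. In particular, $|\nabla\Gamma|+|h|+|n|\le MY$.

We abbreviate $\langle f\rangle:=\int\mu Wf$ and introduce
\[
\cN:=\tfrac12\int W|m|^2,\quad \cD:=\bigl\langle|\nabla m|^2+|m|^2Y^2\bigr\rangle,\quad\cE:=\bigl\langle(\dv m)^2\bigr\rangle,\quad\cF:=\bigl\langle|Du|^2+1\bigr\rangle .
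\]
These quantities are integrable in time by \eqref{finite}. By \eqref{basic}, \eqref{grad} and \textit{Assumptions~\ref{ini}},
\begin{equation}\label{data}
\cN(0)+\int_0^T\cF\,dt\le C .
\end{equation}

\textit{Step 2: the balance of $\cN$.} We apply \textit{Lemma~\ref{chain}} to $\frac12e^{-\beta\Gamma}\psi_j(m)$, using \eqref{meq} and \eqref{Gameq}. By \eqref{finite} and dominated convergence, we may let $j\to\infty$. This gives $\cN'=I_1+I_2+I_3+I_4$ with
\begin{align*}
I_1&=-\nu_0\int\mu Du:\nabla(Wm),\\
I_2&=-\int\mu\dv m\,\dv(Wm),\\
I_3&=\frac\beta2\int\mu h\cdot\nabla(W|m|^2)-\frac\beta2\bigl\langle q|m|^2\bigr\rangle,\\
I_4&=-\int W\Bigl(m\cdot(Db)m+\frac{\gamma S}{2k}|m|^2+\frac{\beta r}2|m|^2\Bigr).
\end{align*}
Since $\nabla W=-\beta W\nabla\Gamma$, we have
\begin{equation}\label{I123}
\begin{gathered}
I_1\le C\sqrt{\cF\cD},\qquad I_2\le-\cE+M\beta\sqrt{\cE\cD},\\
I_3\le\beta\bigl\langle\nabla m:(m\otimes h)-\tfrac12q|m|^2\bigr\rangle+M\beta^2\cD .
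\end{gathered}
\end{equation}

\textit{Step 3: control of $\nabla m$.} So far no negative multiple of $|\nabla m|^2$ has appeared. We obtain one from a kinematic identity. By \eqref{dec}, $Am=Au-Aa$. Since $u$ is solenoidal, $\dv Au=\dv Du$. Hence
\[
\Delta m=\nabla\dv m+2\dv Am=\dv\bigl((\dv m)I+2Du-2Aa\bigr).
\]
We test this with $\mu Wm$, which belongs to $H^1$ for a.e.\ $t$ by \eqref{finite}. Its gradient is
\[
\nabla(\mu Wm)=\mu W\bigl(\nabla m+m\otimes(n-\beta\nabla\Gamma)\bigr).
\]
As $|Aa|\le C$, we obtain
\begin{equation}\label{korn}
\bigl\langle|\nabla m|^2+\nabla m:(m\otimes n)\bigr\rangle\le M\beta\cD+M\sqrt{\cE\cD}+C\sqrt{\cF\cD}.
\end{equation}
Now $h-n=(1+g')\chi$, so that
\[
\nabla m:(m\otimes h)-\tfrac12q|m|^2=|\nabla m|^2+\nabla m:(m\otimes n)-\mathcal Q,
\]
where, by \eqref{ric},
\begin{align*}
\mathcal Q&:=|\nabla m|^2-(1+g')\nabla m:(m\otimes\chi)+\tfrac12q|m|^2\\
&\phantom{:}=\Bigl|\nabla m-\tfrac{1+g'}2\,m\otimes\chi\Bigr|^2+\tfrac12|m|^2|\xi|^2+\tfrac{\kappa-1}4(1+g'^2)|m|^2|\chi|^2\\
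&\phantom{:}\ge c_0\bigl(|\nabla m|^2+|m|^2Y^2\bigr).
\end{align*}
We combine this with \eqref{I123} and \eqref{korn}, and use $-\cE+M\beta\sqrt{\cE\cD}\le\frac14M^2\beta^2\cD$. The result is
\[
I_1+I_2+I_3\le-c_0\beta\cD+M\beta^2\cD+C\sqrt{\cF\cD}.
\]
We now fix $\gamma$ so small that $M\beta\le c_0/4$ with this last constant $M$. Then
\begin{equation}\label{diff}
I_1+I_2+I_3\le-\tfrac12c_0\beta\cD+C\cF .
\end{equation}

\textit{Step 4: the stretching term.} Let $E=\{k>\frac12\eps^{-2}\}$. Outside $E$ we have $S\ge P/2$. Since $|Db|\le|Du|$, it follows that
\[
|Db|-\frac{\gamma S}{2k}\le|Du|-\frac{\gamma\nu_0}{4\omega^*}|Du|^2\le C\quad\text{outside }E.
\]
To treat $E$, let $V=(\mu W)^{1/2}m$. Then $\|\nabla V\|_2^2\le C\cD$ and $\|V\|_1^2\le2\|\mu\|_1\cN\le C\cN$, so that $\|V\|_6^2\le C(\cD+\cN)$. On $E$ we have $W^{1/2}|m|\le C\eps|V|$. As $\|Db\|_2\le1/\eps$, the H\"older inequality gives
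\[
\int_EW|m|^2|Db|\le\frac1\eps\,\|W^{1/2}m\|_2^{1/2}\,\|W^{1/2}m\|_{L^6(E)}^{3/2}\le C\eps^{1/2}\cN^{1/4}(\cD+\cN)^{3/4}.
\]
By Young's inequality, $I_4\le\frac14c_0\beta\cD+C\cN$. Together with \eqref{diff} this yields
\[
\cN'+\tfrac14c_0\beta\cD\le C(\cN+\cF),
\]
and \eqref{keyest} follows from \eqref{data} and Gronwall's lemma.
\end{proof}

The bound \eqref{keyest} says that $m$ is small where $k$ is small and regular where $k$ is not. This implies a bound for the velocity that carries no weight.

\begin{Lemma}\label{frac}
For every $s\in(0,\gamma)$, $u$ is bounded in $L^2H^s$ uniformly in $\eps$.
\end{Lemma}

\begin{proof}
For $\delta>0$ let $\rho_\delta=\min\{k/\delta,1\}$. We have $\rho_\delta^2\le(k/\delta)^{1-\gamma}$ and $|\nabla\rho_\delta|\le\rho_\delta|\nabla\ln k|$. Hence \eqref{keyest} gives, with $C$ independent of $\delta$,
\[
\iint|(1-\rho_\delta)m|^2\le C\delta^\gamma,\qquad\iint|\nabla(\rho_\delta m)|^2\le C\delta^{\gamma-1}.
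\]
For $0<|x|\le1$ we choose $\delta=|x|^2$ and obtain $\iint|m(t,\cdot+x)-m|^2\le C|x|^{2\gamma}$. The projection $\PP$ commutes with translations and has norm one. By \eqref{dec}, the same bound therefore holds for $u$. It remains to divide by $|x|^{d+2s}$ and to integrate in $x$.
\end{proof}

\section{Global existence for the original problem}\label{existence}

We take a sequence $\eps_i\to0$ and mark the corresponding approximations by the index $i$. Subsequences are extracted without relabelling, and by a diagonal argument they can be chosen independently of $T$.

By \eqref{ak} and the estimates \eqref{basic}--\eqref{khigh}, the sequence $k_i$ is bounded in $L^1W^{1,1}$ and $\partial_tk_i$ is bounded in $L^1H^{-3}$. The Aubin--Lions lemma and \eqref{khigh} give
\begin{equation}\label{kconv}
k_i\to k\quad\text{a.e.\ and in }L^{2+\gamma}(Q_T).
\end{equation}
Consequently $\ell_i\to\ell=k/(1+k)$ a.e.\ and weakly in $L^2H^1$. By \eqref{prod}, the products $\ell_i\omega_i$ converge in $L^2(Q_T)$ and a.e. Dividing by $\ell_i$, we see that $\omega_i$ converges a.e.\ in $\{k>0\}$. We call the limit $\omega$.

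\subsection*{Passing to the limit on $\{k=0\}$}

On $\{k=0\}$ we put $\omega:=\Theta_{\omega_\infty}$. There $Z_\delta(k_i)\to1$ a.e. Since $\omega_i$ is bounded, \textit{Lemma~\ref{free}} implies
\[
\limsup_{i\to\infty}\iint_{\{k=0\}}|\omega_i-\omega|^2\le C\int|\omega_0-\omega_\infty|^2Z_\delta(\min\{k_0,1\}).
\]
As $\delta\to0$, the right-hand side tends to $C\int_{\{k_0=0\}}|\omega_0-\omega_\infty|^2=0$. Hence
\begin{equation}\label{wconv}
\omega_i\to\omega\quad\text{boundedly a.e.\ in }Q_T,\qquad\mu_i\to\mu=k/\omega\quad\text{in }L^2(Q_T),
\end{equation}
and (b) holds.

By \eqref{au} and \eqref{basic}, $\partial_tu_i$ is bounded in $L^1H^{-3}$. \textit{Lemma~\ref{frac}}, the Aubin--Lions lemma and \eqref{bu} give
\begin{equation}\label{uconv}
u_i\to u,\qquad b_i\to u\qquad\text{in }L^2(Q_T),
\end{equation}
and (a) holds. The convergence is strong on the whole cylinder, including $\{k=0\}$. Thus we can pass to the limit in $u_i\otimes b_i$, $\omega_ib_i$, $k_ib_i$, $\omega_i^2$ and $k_i\omega_i$.

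By \eqref{keyest}, $X_i:=k_i^{-\gamma/2}m_i$ converges weakly-$*$ in $L^\infty L^2$ to some $X$. Because of \eqref{kconv}, $m_i=k_i^{\gamma/2}X_i$ converges weakly in $L^1(Q_T)$ to $m:=k^{\gamma/2}X$. Since $\curl(u_i-m_i)=\curl a_i$, property (c) follows from \eqref{dec}.

\subsection*{Identification of the fluxes}

By \eqref{basic}, $\mu_i^{1/2}Du_i\rightharpoonup\mathbb G$ and $\mu_i^{1/2}\nabla\omega_i\rightharpoonup J$ weakly in $L^2(Q_T)$ for some $\mathbb G$ and $J$. The function $\zeta_i:=\ell_i\mu_i^{-1/2}=(k_i\omega_i)^{1/2}/(1+k_i)$ converges boundedly a.e.\ to $\zeta:=(k\omega)^{1/2}/(1+k)$. We have
\[
D(\ell_iu_i)=u_i\odot\nabla\ell_i+\zeta_i\mu_i^{1/2}Du_i,\qquad
\nabla(\ell_i\omega_i)=\omega_i\nabla\ell_i+\zeta_i\mu_i^{1/2}\nabla\omega_i .
\]
Each term on the right is a product of a strongly and a weakly convergent sequence in $L^2(Q_T)$. In the limit,
\[
D(\ell u)=u\odot\nabla\ell+\zeta\mathbb G,\qquad\nabla(\ell\omega)=\omega\nabla\ell+\zeta J .
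\]
Comparing with \eqref{defgrad}, we find $\mathbb G=\mu^{1/2}Du$ and $J=\mu^{1/2}\nabla\omega$ on $\{k>0\}$. Since $\mu_i^{1/2}\to\mu^{1/2}$ in $L^2(Q_T)$, and this limit vanishes on $\{k=0\}$, we conclude that
\[
\mu_iDu_i\rightharpoonup\mu Du,\qquad\mu_i\nabla\omega_i\rightharpoonup\mu\nabla\omega\qquad\text{in }L^1(Q_T).
\]
For the third flux we write
\[
(1-\tfrac\gamma2)\nabla k_i=k_i^{\gamma/2}\nabla k_i^{1-\gamma/2},\qquad
(1-\tfrac\gamma2)\mu_i\nabla k_i=\omega_i^{-1}k_i^{1+\gamma/2}\nabla k_i^{1-\gamma/2}.
\]
The gradient on the right converges weakly in $L^2(Q_T)$ by \eqref{grad}. The factors in front of it converge strongly in $L^2(Q_T)$ by \eqref{kconv} and \eqref{wconv}. Hence $k\in L^1W^{1,1}$, and $\mu_i\nabla k_i\rightharpoonup\mu\nabla k$ in $L^1(Q_T)$.

By \eqref{en}, the productions $P_i$ converge, against compactly supported continuous functions, to a finite measure $\bar P$ on $[0,\infty)\times\Omega$. Weak lower semicontinuity gives $\bar P\ge\nu_0|\mathbb G|^2\ge\nu_0\mu|Du|^2$. We define
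\[
\sigma:=\bar P-\nu_0\mu|Du|^2\ge0 .
\]
By \eqref{SP}, $S_i$ has the same limit $\bar P$. Also $k_{0\eps_i}\to k_0$ in $L^1(\Omega)$. We can now pass to the limit in the weak form of \eqref{app}, and obtain conditions 1--3 of \textit{Definition~\ref{weak}}. For a.e.\ $t$ we have $u_i(t)\to u(t)$ in $L^2(\Omega)$ and $\bar P(\{t\}\times\Omega)=0$. For such $t$, \eqref{en} turns into \eqref{energy}.

It remains to prove (d). By \eqref{concave}, the function $t\mapsto e^{\vartheta\alpha_2\omega^*t}\int k_i^\vartheta(t)$ is nondecreasing for each $\vartheta\in(0,1)$. Outside a null set of times, $k_i(t)\to k(t)$ in $L^1(\Omega)$. The monotonicity therefore carries over to $k$ at those times and at $t=0$. Letting $\vartheta\to0$ gives (d). The proof of \textit{Theorem~\ref{main}} is complete.\qed

\section{Discussion}\label{discuss}

We have obtained global weak solutions of Kolmogorov's system that start from a turbulent region inside a laminar fluid. The system is solved as it stands, without molecular viscosity and for arbitrary model constants. The solutions satisfy the total energy balance, and the free-stream state is preserved on the laminar set. This answers the existence question of \cite{MN} for the data in \textit{Assumptions~\ref{ini}}.

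From \cite{ZSU} we took the use of products of the unknowns, both for compactness and in the definition of the fluxes, and the separate treatment of the degenerate set. The impulse and its gauge freedom are classical \cite{Kuz,Ose,RS}. Estimate \eqref{grad} is of Boccardo--Gallou\"et type \cite{BG} and is standard for this system \cite{MN,BM}. Weights built from trigonometric functions have been used for chemotaxis systems with signal consumption \cite{BK}. To our knowledge, the new points are the absorption of stretching by production in $k^{-\gamma}|m|^2$ and the use of \eqref{korn} to balance the diffusion of $k$.

The result falls short of a theory for all data. First, the bound $\omega^*/\omega_*<e^{2\pi}$ enters only through \eqref{ric}. Solutions of the Riccati inequality $-2g''>1+g'^2$ exist only on intervals of length at most $2\pi$. We do not know whether this reflects a property of the model. Second, without condition 3 of \textit{Assumptions~\ref{ini}} the proof still applies, but it does not identify the weak limit of $\omega_i^2$ on $\{k=0\}$. Third, for $d=3$ and rotational laminar flow the problem contains the three-dimensional Euler equations with general data, for which our method gives nothing.

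It also remains open whether $\sigma=0$, whether the solutions are unique, and whether the turbulent region spreads with finite speed.

\appendix
\section{Appendix}

The approximate equations have right-hand sides that are merely integrable. The following standard chain rule justifies the calculations with them.

\begin{Lemma}[Chain rule]\label{chain}
Let $y\in\cV$ take values in a closed convex set $K\subset\R^N$, and let
\[
\partial_ty=\dv\mathbb A+f,\qquad y(0)=y_0\in L^2(\Omega)
\]
hold weakly, with $\mathbb A\in L^2(Q_T)$ and $f\in L^1(Q_T)$. Let $\Psi\in C^2([0,T]\times K)$ have bounded first and second derivatives. Then, weakly and with the initial value $\Psi(0,y_0)$,
\[
\partial_t\bigl(\Psi(t,y)\bigr)=\Psi_t+\dv(\mathbb A^T\Psi_y)-\mathbb A:(\Psi_{yy}\nabla y)+f\cdot\Psi_y ,
\]
where the derivatives of $\Psi$ are evaluated at $(t,y)$.
\end{Lemma}

\begin{proof}
A spatial mollification $y^\delta$ of $y$ takes values in $K$, is absolutely continuous in time and solves the mollified equation. The formula therefore holds for $y^\delta$, $\mathbb A^\delta$ and $f^\delta$. As $\delta\to0$, we have $y^\delta\to y$ in $L^2H^1$, $\mathbb A^\delta\to\mathbb A$ in $L^2(Q_T)$ and $f^\delta\to f$ in $L^1(Q_T)$. The derivatives of $\Psi$ at $(t,y^\delta)$ are bounded and converge in measure. Hence every term passes to the limit.
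\end{proof}

The transport terms $b\cdot\nabla y$ belong to $L^1(Q_T)$ and are included in $f$. They combine to $b\cdot\nabla\bigl(\Psi(t,y)\bigr)$, whose integral over $\Omega$ vanishes because $\dv b=0$.

\end{document}
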